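# A short proof that quasi-smoothing curve functionals extend to geodesic currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Granado and Thurston proved that a function on oriented multi-curves satisfying quasi-smoothing, convex union, homogeneity and stability extends continuously to geodesic currents. We give a short, self-contained proof under the same hypotheses. It uses the action of the surface group on the circle and one partition of unity. It needs no cross-sections, return maps, broken-geodesic estimates or curve-shortening theorems.

## 1. Introduction

### The theorem

Let $S=\Gamma\backslash\mathbb H$ be a closed oriented surface of genus at least 2, with an auxiliary hyperbolic metric. Here $\mathbb H$ is the unit disc, with centre $o$. Each $g\ne1$ in $\Gamma$ has a repelling fixed point $g^-$ and an attracting fixed point $g^+$ on $\partial\mathbb H$.

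An *oriented multi-curve* is a finite formal sum $C=\sum[c_i]$ of conjugacy classes of $\Gamma$, where $[1]=0$. Union is written as $+$, and $C^m=\sum[c_i^m]$. A representative of $C$ is *minimal* if its self-intersections are transverse and as few as possible. The crossings of minimal representatives are called *essential*. The *oriented smoothing* at a crossing cuts the two strands and reconnects them in the other way that respects orientations.

An *oriented geodesic current* is a finite positive Borel measure $\mu$ on $T^1S$ that is invariant under the geodesic flow. We write $|\mu|$ for its mass, and $\mathcal{GC}^+(S)$ for the space of currents with the weak\* topology. A multi-curve $C$ defines a current $\mu_C$, namely arc length along its closed geodesics, counted with multiplicity.

**Theorem** (Martínez-Granado–Thurston [MT21, Theorem A]). *Let $f$ be a real function on oriented multi-curves and let $R\geq 0$. Suppose that the following hold for all multi-curves $C,D$ and integers $m\ge1$.*

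- *Quasi-smoothing: $f(C')\le f(C)+R$ if $C'$ is the oriented smoothing of $C$ at an essential crossing.*
- *Convex union: $f(C+D)\le f(C)+f(D)$.*
- *Homogeneity: $f(mC)=mf(C)$.*
- *Stability: $f(C^m)=f(mC)$.*

*Then there is a unique continuous homogeneous function $\bar f:\mathcal{GC}^+(S)\to\mathbb R$ with $\bar f(\mu_C)=f(C)$ for all $C$. If $f\ge0$, then $\bar f\ge0$.*

In [MT21] the target of $\bar f$ is printed as $\mathbb R_{\ge0}$, although $f$ is allowed to be negative. In general the target must be $\mathbb R$, since $f(C)=\int_C\omega$ satisfies the hypotheses for every closed 1-form $\omega$.

### Previous work

Bonahon extended intersection number and hyperbolic length to currents [Bo86, Bo88]. Stable lengths of group actions were treated by Bonahon [Bo91], Erlandsson–Parlier–Souto [EPS] and Cantrell–Reyes [CR]. Kapovich and Martínez-Granado treated hyperbolic metric potentials, and their result is reproved in [CMR, §6]. Martínez-Granado and Thurston recently showed that additive unoriented functionals satisfying smoothing with $R=0$ are intersection numbers with currents [MT26].

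All these functionals are additive over components. The theorem also covers non-additive ones, such as the square root of extremal length.

To my knowledge, the only previous proof of the full theorem is that of [MT21, §§6–13], as corrected by its 2025 erratum. It has the following parts:

- the construction of a special global cross-section of the geodesic flow;
- a theory of "smeared" return maps, with their continuity and invariance;
- a join lemma, resting on estimates for broken geodesics and on theorems of Hass and Scott;
- a recombination of weighted return trajectories, to show that the limit extends $f$;
- a separate proof that stability implies strong stability.

### What is new

The contribution of this paper is the proof. We measure the difference between two multi-curves by a pseudometric $\rho$ built from $f$, so that non-additivity causes no extra work. We close up each $g\in\Gamma$ to a curve $\langle g\rangle$. The key observation is that all nondegenerate ways of closing up agree up to bounded $\rho$-distance (Lemma 3). We may therefore put axes in whatever position a smoothing requires, and this shows that $\langle gh\rangle$ is close to $\langle g\rangle+\langle h\rangle$ (Lemma 4). Averaging over geodesic segments of a fixed length then gives the extension.

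The general plan of closing up long orbit segments, integrating and passing to a limit comes from [MT21], which draws on [EPS]. The use of auxiliary curves to create crossings also comes from [MT21]. Lemma 1 is a variant of the algebraic smoothing criteria in [MT21, MT26], with a direct proof. Correcting a group element by a member of a fixed finite set is an idea familiar from Abels–Margulis–Soifer [AMS].

Beyond elementary hyperbolic geometry, we use two classical facts.

**(F1)** The pairs $(g^-,g^+)$ are dense in $\partial\mathbb H\times\partial\mathbb H$. Every $\Gamma$-orbit in $\partial\mathbb H$ is dense. Two nontrivial elements of $\Gamma$ that share one fixed point share both. See [Be, Chapter 5].

**(F2)** The currents $t\mu_C$, $t\geq 0$, are dense in $\mathcal{GC}^+(S)$ [Si, Bo86].

Fact (F2) gives uniqueness and is not used again. It remains to prove existence. Sections 2 and 3 use only quasi-smoothing and convex union.

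## 2. Smoothing inequalities

Two pairs of points on the circle *link* if the four points are distinct and the pairs alternate. For $a,b\in\Gamma\setminus\{1\}$, we say that $a$ *crosses* $b$ if $\{a^-,a^+\}$ links $\{b^-,b^+\}$.

**Lemma 1.** *Let $a,b\in\Gamma\setminus\{1\}$, let $c=ab$, and let $E$ be a multi-curve.*

- *(Join) If $a$ crosses $b$, then $f(E+[ab])\le f(E+[a]+[b])+R$.*
- *(Split) If $c\neq1$ and $\{a^-,b^+\}$ links $\{c^-,c^+\}$, then $f(E+[a]+[b])\le f(E+[ab])+R$.*

*Proof.* Any loop representing $[g]\neq 0$ has a lift $\gamma:\mathbb R\to\mathbb H$ with $\gamma(\tau+1)=g\gamma(\tau)$. This lift tends to $g^\pm$ as $\tau\to\pm\infty$.

(Join) Take a minimal representative of $E+[a]+[b]$. The lifts associated with $a$ and $b$ have linked endpoints, so they meet at a point $x$. The two loops, based at the image of $x$, lift to paths from $x$ to $ax$ and from $x$ to $bx$. Smoothing there concatenates them and gives $E+[ab]$.

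(Split) Take a minimal representative of $E+[c]$, and let $\gamma$ be the lift associated with $c$. It suffices to find $\tau\in\mathbb R$ and $u\in[0,1]$ with
$$\gamma(\tau+u)=a\gamma(\tau).$$
Indeed, $u\ne0,1$ because $a$ and $b$ fix no point of $\mathbb H$, so this is a crossing. Smoothing it gives two loops, representing $[a]$ and $[ca^{-1}]=[b]$.

Suppose there is no solution. Let $\theta_u(\tau)\in\partial\mathbb H$ be the endpoint of the geodesic ray from $a^{-1}\gamma(\tau+u)$ through $\gamma(\tau)$. As $\tau\to\pm\infty$, these two points tend to $a^{-1}c^\pm$ and $c^\pm$, uniformly in $u$. The two limits are distinct by (F1), since $a^-\notin\{c^-,c^+\}$. Hence $\theta_u(\tau)\to c^\pm$ uniformly in $u$. So $\theta_0$ and $\theta_1$ are paths in the circle from $c^-$ to $c^+$ that are homotopic relative to their endpoints.

A ray from $gx$ through $x$ never ends at $g^+$. To see this, write $g$ as $z\mapsto\lambda z$, $\lambda>1$, in the upper half-plane. Taking $g=a^{-1}$ and $g=b$, we find that $\theta_0$ avoids $a^-$ and $\theta_1$ avoids $b^+$. By the linking hypothesis, the two paths are therefore homotopic to the two different arcs from $c^-$ to $c^+$. Those arcs are not homotopic relative to their endpoints, a contradiction. ∎

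From now on, quasi-smoothing is used only through Lemma 1. For multi-curves $X,Y$, define
$$\rho(X,Y)=\sup_E|f(E+X)-f(E+Y)|\in[0,\infty],$$
where $E$ ranges over all multi-curves, including $0$. Then $\rho$ satisfies the triangle inequality, $|f(X)-f(Y)|\le\rho(X,Y)$, and
$$\rho(X+X',Y+Y')\le\rho(X,Y)+\rho(X',Y').\tag{1}$$

**Lemma 2.** *If $a$ crosses $b$, then*
$$\rho([a],[ab])\le R+\max\{f([b]),f([b^{-1}])\}.$$
*Moreover, $\rho([a],[a'])<\infty$ for all $a,a'\ne1$.*

*Proof.* Let the axes of $a$ and $b$ meet at $x$, and let $\sigma_z$ denote the half-turn about $z$. Write $a=\sigma_y\sigma_x$ and $b=\sigma_x\sigma_z$, with $y\ne x$ on the axis of $a$ and $z\ne x$ on the axis of $b$. Then $ab=\sigma_y\sigma_z$ translates along the line $yz$, which crosses the axis of $b$ at $z$. So $ab$ crosses $b^{-1}$.

Apply (Join) to the pairs $(a,b)$ and $(ab,b^{-1})$, and then apply convex union. This gives
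$$f(E+[ab])\le f(E+[a])+f([b])+R,$$
$$f(E+[a])\le f(E+[ab])+f([b^{-1}])+R,$$
which is the first claim.

For the second, use (F1) to choose $b$ crossing both $a$ and $a'$. Consecutive terms of the list $[a]$, $[ab]=[ba]$, $[b]$, $[ba']=[a'b]$, $[a']$ are then at finite distance. ∎

## 3. Closing up is almost additive

Call a sequence $\mathbf g=(g_n)$ in $\Gamma$ *escaping* if $g_no$ and $g_n^{-1}o$ converge to points $\mathbf g^+$ and $\mathbf g^-$ of $\partial\mathbb H$. These two points may coincide. The identity
$$|gz-go|=\frac{|z|\,(1-|go|^2)}{\bigl|1-z\,\overline{g^{-1}o}\bigr|}$$
for automorphisms of the disc gives the usual convergence property: $g_n^{\pm1}\to\mathbf g^\pm$ locally uniformly on $\overline{\mathbb H}\setminus\{\mathbf g^\mp\}$. We obtain three rules for escaping sequences, with products taken termwise.

**(a)** For $s,t\in\Gamma$, the sequence $s\mathbf gt$ is escaping, with $(s\mathbf gt)^+=s\mathbf g^+$ and $(s\mathbf gt)^-=t^{-1}\mathbf g^-$.

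**(b)** If $\mathbf g^-\ne\mathbf h^+$, then $\mathbf{gh}$ is escaping, with $(\mathbf{gh})^+=\mathbf g^+$ and $(\mathbf{gh})^-=\mathbf h^-$.

**(c)** If $\mathbf g^-\ne\mathbf g^+$, then the fixed points $g_n^\pm$ converge to $\mathbf g^\pm$. Indeed, $g_n^{\pm1}$ eventually maps any small closed arc around $\mathbf g^\pm$ into itself.

Fix $\alpha,\beta\in\Gamma$ with no common fixed point, and put $F=\{1,\alpha,\beta\}$. For each $g\in\Gamma$, choose $s(g)\in F$ maximizing the Euclidean distance $|s(g)go-g^{-1}o|$, and set
$$\langle g\rangle=[g\,s(g)].$$
Write $X_n\approx Y_n$ if $\limsup_n\rho(X_n,Y_n)<\infty$.

**Lemma 3.** *If $\mathbf g$ is escaping and $s\in\Gamma$ satisfies $s\mathbf g^+\ne\mathbf g^-$, then $[g_ns]\approx\langle g_n\rangle$.*

*Proof.* Call such an $s$ *admissible*. Some element of $F$ is admissible, since otherwise $\mathbf g^+=\alpha\mathbf g^+=\beta\mathbf g^+$. Hence the maximizer $s(g_n)$ is admissible for all large $n$. As $F$ is finite, it suffices to show that $[g_ns_1]\approx[g_ns_2]$ for any two admissible elements $s_1,s_2$.

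By (a) and (c), the fixed points of $g_ns_i$ converge to the distinct points $s_i^{-1}\mathbf g^-$ and $\mathbf g^+$. Moving both points of a pair slightly counterclockwise produces a pair that links the original one. Use (F1) to choose $w\in\Gamma$ with $w^+$ slightly counterclockwise of $\mathbf g^-$, and $w^-$ slightly counterclockwise of $\mathbf g^+$. Since $s_i$ preserves orientation,
$$\{s_i^{-1}w^+,\,w^-\}\quad\text{links}\quad\{s_i^{-1}\mathbf g^-,\,\mathbf g^+\}\qquad(i=1,2).$$

By (a) and (c), the pair on the left is the limit of the fixed points of $s_i^{-1}w^m$ as $m\to\infty$. So we can fix $m$ such that $g_ns_i$ crosses $s_i^{-1}w^m$ for both $i$ and all large $n$. The bound in Lemma 2 depends only on $b$, which we take to be $s_i^{-1}w^m$. Hence
$$[g_ns_1]\approx[g_nw^m]\approx[g_ns_2].\qquad∎$$

**Lemma 4.** *If $\mathbf g,\mathbf h$ are escaping and $\mathbf g^-\ne\mathbf h^+$, then $\langle g_nh_n\rangle\approx\langle g_n\rangle+\langle h_n\rangle$.*

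*Proof.* For $r,s,t\in\Gamma$, put $\mathbf a=s\mathbf gt$ and $\mathbf b=\mathbf hr$. Since orbits are dense, we can choose $r,s,t$ so that the four points
$$\mathbf a^+=s\mathbf g^+,\qquad\mathbf a^-=t^{-1}\mathbf g^-,\qquad\mathbf b^+=\mathbf h^+,\qquad\mathbf b^-=r^{-1}\mathbf h^-$$
are distinct and lie in any prescribed cyclic order. For every such choice, Lemma 3 gives
$$[a_n]=[g_nts]\approx\langle g_n\rangle,\qquad[b_n]=[h_nr]\approx\langle h_n\rangle.$$

Let $\mathbf k=(\mathbf hr)(s\mathbf g)$. As $\mathbf b^-\ne\mathbf a^+$, rule (b) gives $\mathbf k^+=\mathbf h^+$ and $\mathbf k^-=\mathbf g^-$. Then
$$[a_nb_n]=[k_nt]\approx[k_n]=[g_nh_n\,rs]\approx\langle g_nh_n\rangle.$$
The first $\approx$ is Lemma 3 for $\mathbf k$, applied twice, using $t\mathbf h^+\ne\mathbf g^-$ and $\mathbf h^+\ne\mathbf g^-$. The second is Lemma 3 for $\mathbf{gh}$, using $rs\mathbf g^+\ne\mathbf h^-$.

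First choose the cyclic order $\mathbf a^-,\mathbf b^-,\mathbf a^+,\mathbf b^+$. By (c), $a_n$ crosses $b_n$ for large $n$. So (Join) gives
$$f(E+\langle g_nh_n\rangle)\le f(E+\langle g_n\rangle+\langle h_n\rangle)+O(1),$$
uniformly in $E$ and in large $n$.

Now choose instead the order $\mathbf a^-,\mathbf a^+,\mathbf b^+,\mathbf b^-$. By (b) and (c), the fixed points of $a_nb_n$ converge to the pair $\{\mathbf b^-,\mathbf a^+\}$, which links $\{\mathbf a^-,\mathbf b^+\}$. So (Split) applies for large $n$ and gives the reverse inequality. ∎

## 4. Proof of the theorem

### Real weights

By homogeneity, the rule $f(X/m)=f(X)/m$ extends $f$ to multi-curves with nonnegative rational weights. Clearing denominators and using (1), we see that moving weight $\varepsilon$ from $[a]$ to $[a']$ changes $f$ by at most $\varepsilon\rho([a],[a'])$.

By Lemma 2, $f$ is therefore Lipschitz on the rational points of the closed simplex spanned by any finite set of nontrivial curves. So it extends uniquely to a continuous homogeneous function on the cone of their nonnegative real combinations. We call such a cone a *finite cone*. These extensions are compatible, so $f$ is now defined on all weighted multi-curves.

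Define $\rho$ on weighted multi-curves by the same formula as before, now allowing weighted $E$. Its values on unweighted $X,Y$ do not change. This follows from continuity and the bound
$$|f(E/m+X)-f(E/m+Y)|\le\rho(mX,mY)/m\le\rho(X,Y),$$
where $E$ is unweighted and $\rho$ has its original meaning.

Inequality (1) still holds, and $\rho(tX,tY)=t\rho(X,Y)$ for $t>0$. Upper bounds on $\rho$ pass to limits within a finite cone, because $\rho$ is a supremum of continuous functions there. Approximating integrals by finite sums, we obtain
$$\rho\Bigl(\int X\,d\mu,\int Y\,d\mu\Bigr)\le|\mu|\,\sup_v\rho(X(v),Y(v))\tag{2}$$
for continuous maps $X,Y$ from $T^1S$ to a finite cone.

### Closing up segments

Choose a continuous, compactly supported function $\chi\ge0$ on $\mathbb H$ with $\sum_{p\in\Gamma}\chi(p^{-1}x)=1$ for all $x$. Define
$$B(x,y)=\sum_{p,q\in\Gamma}\chi(p^{-1}x)\,\chi(q^{-1}y)\,\langle p^{-1}q\rangle.$$
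Then $B(gx,gy)=B(x,y)$ for $g\in\Gamma$. On pairs $x,y$ at bounded hyperbolic distance, only finitely many elements $p^{-1}q$ occur, so there $B$ is a continuous map into a finite cone.

**Lemma 5.** *There is $K>0$ such that*
$$\rho\bigl(B(x,z),\,B(x,y)+B(y,z)\bigr)\le K$$
*whenever $y$ lies on the geodesic segment $[x,z]$ at distance at least $K$ from both ends.*

*Proof.* Put $g=p^{-1}q$ and $h=q^{-1}r$. The two arguments of $\rho$ are the averages of $\langle gh\rangle$ and of $\langle g\rangle+\langle h\rangle$ over $p,q,r\in\Gamma$, with the same weights $\chi(p^{-1}x)\chi(q^{-1}y)\chi(r^{-1}z)$.

Suppose that for each $n$ the claim with $K=n$ fails at some $x_n,y_n,z_n$. Then some term of positive weight has
$$\rho(\langle g_nh_n\rangle,\langle g_n\rangle+\langle h_n\rangle)>n.$$
Translating the three points, we may assume that $q=1$ in this term. Then $g_n^{-1}o$, $o$, $h_no$ lie within a uniformly bounded distance of $x_n,y_n,z_n$ respectively.

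Pass to a subsequence along which $\mathbf g$ and $\mathbf h$ are escaping and the segments $[x_n,z_n]$ converge to a complete geodesic. The ends of this geodesic are $\mathbf g^-$ and $\mathbf h^+$, so these points are distinct. This contradicts Lemma 4. ∎

### The extension

For $v\in T^1S$, let $\gamma_v$ be any lift to $\mathbb H$ of the geodesic with initial vector $v$. For $T>0$, define the weighted multi-curve
$$I_T(\mu)=\frac1T\int_{T^1S}B(\gamma_v(0),\gamma_v(T))\,d\mu(v).$$
It is linear in $\mu$. For $T$ in a compact interval it lies in a fixed finite cone and depends continuously on $T$ and on $\mu$. In particular, $f\circ I_T$ is continuous and homogeneous on $\mathcal{GC}^+(S)$.

Let $T\ge K$. Applying Lemma 5 a total of $m-1$ times gives
$$\rho\Bigl(B(\gamma_v(0),\gamma_v(mT)),\ \sum_{j=0}^{m-1}B(\gamma_v(jT),\gamma_v(jT+T))\Bigr)\le mK.$$
Since $\mu$ is flow-invariant, each summand has integral $T\,I_T(\mu)$. So (2) gives $\rho(I_{mT}(\mu),I_T(\mu))\le K|\mu|/T$. It follows that
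$$\rho(I_T(\mu),I_{T'}(\mu))\le K|\mu|\Bigl(\frac1T+\frac1{T'}\Bigr)\qquad(T,T'\ge K).\tag{3}$$
Indeed, if $T/T'$ is rational, compare both times with a common multiple. The general case follows by continuity in $T$.

By (3), $f\circ I_T$ converges as $T\to\infty$, uniformly on sets of bounded mass. Mass is continuous, so the limit
$$\bar f(\mu)=\lim_{T\to\infty}f(I_T(\mu))$$
is continuous. It is homogeneous, and it is nonnegative if $f$ is.

### Its values on curves

Let $c\ne1$ have translation length $\ell$ and unit-speed axis $\gamma$. Then
$$m\,I_{m\ell}(\mu_{[c]})=\frac1\ell\int_0^\ell B(\gamma(u),c^m\gamma(u))\,du.$$
This is a convex combination of the curves $\langle p^{-1}c^mq\rangle$, where $p,q$ range over a finite set independent of $m$.

Apply Lemma 3 to the sequence $(p^{-1}c^mq)_m$ with $s=q^{-1}p$. Its hypothesis reads $q^{-1}c^+\ne q^{-1}c^-$, and it gives $\langle p^{-1}c^mq\rangle\approx[c^m]$. Therefore
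$$\rho\bigl(I_{m\ell}(\mu_{[c]}),\,[c^m]/m\bigr)=O(1/m).$$
By (3), the same bound holds with $I_m$ in place of $I_{m\ell}$. Summing over the components of a multi-curve $C$ and using (1), we get $\rho(I_m(\mu_C),C^m/m)=O(1/m)$. Hence
$$\bar f(\mu_C)=\lim_{m\to\infty}\frac{f(C^m)}m.\tag{4}$$

Stability has not been used so far. Together with homogeneity, it says that the right side of (4) is $f(C)$. This proves the theorem. ∎

## 5. Two complements

Neither statement in this section is needed for the theorem.

**Unoriented curves.** Let $f$ be a functional on unoriented multi-curves that satisfies the four hypotheses, with quasi-smoothing for both smoothings. Apply the theorem to the functional that forgets orientations and then applies $f$. Restricting the extension to flip-invariant currents gives the unoriented version stated in [MT21].

**Stabilization.** The same lemmas give the extension statement of [MT21, Theorem B]. That theorem also asserts that the stabilized functional is itself quasi-smoothing, which we neither need nor reprove.

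**Corollary.** *Suppose $f$ satisfies only quasi-smoothing and convex union. Then $\lim_nf(C^n)/n$ exists, is finite, and extends to a continuous homogeneous function on $\mathcal{GC}^+(S)$.*

*Proof.* For $c\neq 1$, Lemmas 3 and 4 give $[c^{j_n+k_n}]\approx[c^{j_n}]+[c^{k_n}]$ whenever $j_n,k_n\to\infty$. So for each multi-curve $C$ there is an integer $L\geq 1$ with
$$\rho(C^{j+k},C^j+C^k)\le L\qquad(j,k\ge L).\tag{5}$$
By Lemma 2, $\rho(C^j,C)<\infty$ for all $j\ge1$. With (5), this gives $\rho(2C,C)<\infty$, and hence $|f(nC)|=O(n)$.

By Fekete's lemma on subadditive sequences, $f_0(C)=\lim_nf(nC)/n$ therefore exists and is finite. The functional $f_0$ is homogeneous, and it inherits convex union and both inequalities of Lemma 1. So the proof up to (4) yields a continuous homogeneous $\bar f_0$ with $\bar f_0(\mu_C)=\lim_mf_0(C^m)/m$.

By (5) and convex union, the sequence $f(C^n)+L$ is subadditive for indices at least $L$. Thus $f(C^n)/n$ has a limit $\lambda\in[-\infty,\infty)$. Also by (5),
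$$|f(C^{nm})-f(nC^m)|\le nL\qquad(m\ge L).$$
Dividing by $n$ and letting $n\to\infty$ gives $|m\lambda-f_0(C^m)|\le L$. Hence $\lambda=\bar f_0(\mu_C)$. ∎
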